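\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\spn}{\mathrm{span}}

\title{Online Connectivity Augmentation Beyond Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online connectivity augmentation, a $k$-edge-connected graph on $n$ vertices and a set of priced
links are known in advance, and links are bought irrevocably as requests arrive. When each request
asks that two vertices become $(k+1)$-edge-connected, Garg and Subramanian obtained competitive
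ratios $O(\log n)$ for unit costs and $O(\log^2 n)$ for general costs. Garg, Hommelsheim, and
Lindermayr improved the latter to $O(\log n)$. In the harder model where each request is one minimum
cut, the best known weighted bound is the randomized $O(\log n\log\log n)$ of Hathcock, Subramanian,
Umboh, and Zlatin. All these results raise connectivity by a single unit. We prove the following.
\begin{description}
\item[For Cut Requests:] There is a deterministic $O(\log n)$-competitive algorithm for general
costs, which is optimal. A request may name any cut with fewer than $6k/5$ edges and demand any
number of links across it.
\item[For Pair Requests:] The same optimal ratio holds when each pair may ask for any connectivity
up to $\lceil 6k/5\rceil$.
\item[For Near-Minimum Cuts:] Every graph has two vertex orders such that each cut with fewer than
$6k/5$ edges is an interval in one of them.
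\item[For Larger Requirements:] On any connected graph, constant requirements admit ratio
$O(\log n)$ for unit costs and, with randomization, $O(\log n\log\log n)$ for general costs. This
improves the ratio for online survivable network design with constant requirements from
$\tilde O(\log^3 n)$ to $\tilde O(\log^2 n)$.
\end{description}
\end{abstract}

\section{Introduction}

A network that already tolerates some failures often has to be strengthened before all of its future
demands are known. The online {\sc Weighted Connectivity Augmentation Problem} (WCAP) models this
task. A $k$-edge-connected graph $G=(V,E)$ on $n$ vertices is given, together with a set
$L\subseteq\binom V2$ of \emph{links} with non-negative costs. Pairs of vertices arrive over time,
and each pair must be made $(k+1)$-edge-connected at once by buying links. Purchases are final, and
their total cost is compared with that of the best offline solution.

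For $k=1$, Naor, Umboh, and Williamson~\cite{NUW22} gave a deterministic $O(\log n)$-competitive
algorithm, matching a lower bound of Gupta, Krishnaswamy, and Ravi~\cite{GKR12}. Garg and
Subramanian~\cite{GS26} treated every $k$, with ratio $O(\log n)$ for unit costs and $O(\log^2 n)$
for general costs. Garg, Hommelsheim, and Lindermayr~\cite{GHL26} then reached $O(\log n)$ for
general costs. Hathcock, Subramanian, Umboh, and Zlatin~\cite{HSUZ26} studied the more general model
in which each request is a single minimum cut. They obtained $O(\log n)$ for unit costs and a
randomized $O(\log n\log\log n)$ for general costs, and left open whether $O(\log n)$ is possible
for general costs. The best deterministic bound for that problem is the $O(\log^2 n)$ of online set
cover~\cite{AAABN09}.

These algorithms cover minimum cuts only, and cover each of them once. Larger increases fall under
the online {\sc Survivable Network Design Problem} (SNDP), in which each pair specifies its own
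requirement and the initial graph may be empty. If requirements are at most $R$, the best known ratio
is the randomized $\tilde O(R\log^3 n)$ of~\cite{GKR12}, improved to $\tilde O(\log^2 n)$ for $R=2$
in~\cite{NUW22}.

\subsection{Our Results}

A \emph{cut request} $(S,d)$ asks for at least $d$ bought links with exactly one end in $S$; we call
$d$ its \emph{demand}. A \emph{pair request} $(s,t,r)$ asks that $s$ and $t$ become
$r$-edge-connected. Each link can be bought only once.

\begin{itemize}
\item \textbf{Cut requests.} Our main theorem answers the question of~\cite{HSUZ26}, which is the
case of minimum cuts with demand one.

\begin{theorem}\label{thm:cut}
Let $G$ be $k$-edge-connected and let link costs be arbitrary. There is a deterministic
polynomial-time $O(\log n)$-competitive algorithm for cut requests with arbitrary demands on cuts
that have fewer than $6k/5$ edges of $G$.
\end{theorem}

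\item \textbf{Pair requests.} The $O(\log n)$ bounds of~\cite{GS26,GHL26} are the case $r=k+1$ of
the next theorem.

\begin{theorem}\label{thm:pair}
Let $G$ be $k$-edge-connected and let link costs be arbitrary. There is a deterministic
polynomial-time $O(\log n)$-competitive algorithm for pair requests $(s,t,r)$ with
$r\le\lceil 6k/5\rceil$.
\end{theorem}

Both theorems are optimal for every $k$, even among randomized algorithms, because the
$\Omega(\log n)$ bound for trees~\cite{GKR12} survives replacing each edge by $k$ parallel copies.

\item \textbf{Near-minimum cuts.} All minimum cuts of a graph are intervals in one vertex
order~\cite{DKL76}. This fails for slightly larger cuts, but a second order repairs it.

\begin{theorem}\label{thm:orders}
For every $k$-edge-connected graph, one can compute in polynomial time two linear orders of its
vertices such that every cut with fewer than $6k/5$ edges has a side that is an interval in one of
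them.
\end{theorem}

\item \textbf{Larger cuts.} Beyond $6k/5$ we use different algorithms.

\begin{theorem}\label{thm:large}
Let $T$ be a spanning tree of $G$, and let $q$ and $\Delta$ be given. Suppose that every requested
cut contains at most $q$ edges of $T$ and has demand at most $\Delta$. Then there are
\begin{enumerate}
\item[(a)] a deterministic $O(q^2\Delta\log n)$-competitive algorithm for unit costs, and
\item[(b)] a randomized $O((q^2+\Delta)\log n\log\log n)$-competitive algorithm for arbitrary costs.
\end{enumerate}
For pair requests with $r\le R$ on any connected graph, both bounds hold with $q=\Delta=R$.
\end{theorem}

Part (a) extends the optimal unit-cost bound of~\cite{GS26} to all constant requirements. A recent
preprint~\cite{OAI26} constructs, in any $k$-edge-connected graph, a spanning tree containing an
$O(1/k)$ fraction of every cut. With that tree, Theorem~\ref{thm:large} applies with $q=O(\theta)$
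to all cuts of at most $\theta k$ edges. Nothing else here depends on~\cite{OAI26}. Some dependence
on the size of the cuts is necessary.

\begin{theorem}\label{thm:lower}
For cut requests of demand one on cuts with at most $qk$ edges, every deterministic algorithm has
competitive ratio $\Omega(q\log(n/q))$, even on a cycle with unit costs.
\end{theorem}

\item \textbf{Online SNDP.} With no assumption on the initial graph, we save nearly a logarithmic
factor over~\cite{GKR12} for every constant $R\ge3$.

\begin{theorem}\label{thm:sndp}
Online SNDP with requirements at most $R$ has a randomized
$O(R^2\log^2 n\,(\log\log n)^2)$-competitive algorithm.
\end{theorem}
\end{itemize}

\noindent\textbf{Remark.} We do not settle whether online SNDP has a polylogarithmic ratio
independent of $R$, nor whether the factor $\log\log n$ in Theorem~\ref{thm:large}(b) can be removed.

\subsection{Our Technique}

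Theorem~\ref{thm:orders} lets us assume that every requested set is an interval. As
in~\cite{HSUZ26}, we view links as points in the plane, but for Theorem~\ref{thm:cut} we do not round
a fractional solution. Instead we split the links covering an interval into $O(\log n)$
\emph{sections}, each of which is a quadrant in a fixed family of points.

All but two sections are one-dimensional, and a rent-or-buy rule handles them. They come in two
kinds. For the first kind, a link belongs to many families and a request uses few. For the second,
the reverse holds. We run the first kind $\log n$ times faster, so that the two logarithms add. This
plays the role of the distinction between rooted and non-rooted links in~\cite{NUW22,GHL26}.

The main difficulty lies in the two remaining sections. A binary search among the cheapest links of a
quadrant, in the style of~\cite{ES14,DST25}, costs one logarithm. Repeating it for every cost class
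would cost another. We show that the dearer classes need no search. For each of them, we trim the
quadrant until it contains no cheaper unbought link. Unbought links only disappear, so a trimmed
quadrant never lies strictly inside an earlier one. As a result, three links can stand in for an
optimal link permanently. Extreme links serve as representatives in~\cite{GHL26} as well; there the
argument uses laminarity of the requests, which is not available for cut requests.

Theorem~\ref{thm:orders} starts from the polygon representation of Bencz\'ur and
Goemans~\cite{Ben95,BG08}. Vertices placed in the interior of a polygon obstruct a single order. We
give each vertex two positions on the boundary, chosen so that every cut is represented correctly by
one of the two placements.

\subsection{Further Related Work}

The structural result closest to Theorem~\ref{thm:orders} is due to Klein, Olver, and
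Yeoh~\cite{KOY26}. They find a spanning tree with $O(1)$ edges in each cut of size below
$(1+1/40)k$, which makes each such cut a union of $O(1)$ intervals of one order. Karlin, Klein, and
Oveis Gharan~\cite{KKO22} study the interior cells of the polygon in detail. No constant number of
orders suffices for cuts of size $3k/2$: two vertices joined by three long paths give $k=2$ and
$\Theta(n^3)$ cuts of size three.

Hajiaghayi and Seddighin~\cite{HS26} remove the dependence on $R$ in online SNDP when a small
fraction of each requirement may go unserved. Long, Mahabadi, and Tarnawski~\cite{LMT26} study online
augmentation of vertex connectivity. We refer to~\cite{GS26} for the offline literature.

\subsection*{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves Theorems~\ref{thm:cut}
and~\ref{thm:pair} assuming Theorem~\ref{thm:orders}, which is proved in Section~\ref{sec:orders}.
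Section~\ref{sec:lower} gives the lower bound, and Section~\ref{sec:large} proves
Theorems~\ref{thm:large} and~\ref{thm:sndp}.

\section{Preliminaries}\label{sec:prelim}

The graph $G$ may have parallel edges. Let $m=|L|\le n^2$. For $S\subseteq V$, let $\delta_G(S)$ and
$\delta(S)$ be the sets of edges and of links, respectively, with exactly one end in $S$. The links
of $\delta(S)$ \emph{cover} $S$. We assume that $L$ itself serves every request.

\begin{definition}[Competitive Ratio]
An algorithm is \emph{$\rho$-competitive} if on every request sequence it pays at most $\rho$ times
the cost of a cheapest set of links serving all requests. For a randomized algorithm, the sequence is
fixed in advance and the payment is measured in expectation.
\end{definition}

Throughout, $F$ is the set of links bought so far and $F^*$ is an optimal solution. A link is
\emph{available} if it is not in $F$. We buy all links of cost zero at the start and include them in
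$F^*$. At the loss of a factor of two, every other cost is a power of two, and a link of cost $2^i$
has \emph{class} $i$. If $F$ does not serve the cut request $(S,d)$, then
$|F^*\cap\delta(S)|>|F\cap\delta(S)|$, and so
\begin{equation}\label{eq:deficit}
|(F^*\setminus F)\cap\delta(S)|>|(F\setminus F^*)\cap\delta(S)|.
\end{equation}

\noindent\textbf{Reduction to cut requests.} The following is a restatement of Menger's theorem.

\begin{proposition}\label{prop:menger}
A set of links serves $(s,t,r)$ if and only if it serves $(S,\,r-|\delta_G(S)|)$ for every set $S$
that separates $s$ from $t$ and has $|\delta_G(S)|\le r-1$.
\end{proposition}

\noindent\textbf{Dyadic machinery.} Let $N=2^h$ with $h\ge1$. A \emph{block} is a set
$\{a2^s+1,\dots,(a+1)2^s\}\subseteq[N]$ with $s\ge1$. The left and right halves of a block $B$ are
$B^-$ and $B^+$. Every element of $[N]$ lies in $h$ blocks. If $B$ is the smallest block containing
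an interval, then the interval is the union of a suffix of $B^-$ and a prefix of $B^+$, one of which
may be empty.

If $2^s$ is the largest power of two dividing $\nu\in[N]$, let $\spn(\nu)=\{y:|y-\nu|<2^s\}$. The
\emph{pivot} of an interval of $[N]$ is its element divisible by the largest power of two.

\begin{proposition}\label{prop:span}
Every interval is contained in the span of its pivot, and every $y\in[N]$ lies in at most $h+1$
spans.
\end{proposition}
\begin{proof}
The numbers $\nu\pm2^s$ are divisible by $2^{s+1}$, so an interval with pivot $\nu$ contains neither.
For each $s\in\{0,\dots,h\}$, the spans of the odd multiples of $2^s$ are disjoint.
\end{proof}

\section{An $O(\log n)$-Competitive Algorithm for Near-Minimum Cuts}\label{sec:main}

The core of this section is the following theorem.

\begin{theorem}\label{thm:interval}
Fix a linear order on $V$. There is a deterministic polynomial-time $O(\log n)$-competitive algorithm
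for cut requests $(S,d)$ in which $S$ is an interval.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:cut} and~\ref{thm:pair}]
Run an independent copy of this algorithm on each order of Theorem~\ref{thm:orders}, and buy whatever
either copy buys. Send each cut request to a copy in whose order $S$ or $V\setminus S$ is an
interval. The set $F^*$ is feasible for both copies, so Theorem~\ref{thm:cut} follows.

For a pair request, repeatedly find an unserved cut request of Proposition~\ref{prop:menger} by a
minimum cut computation, and serve it. Such a cut has at most $\lceil6k/5\rceil-1<6k/5$ edges, and
$F^*$ serves it. Each repetition adds a link to $F$, so there are at most $m$ repetitions.
\end{proof}

\subsection{Structuring the Links}

Identify $V$ with $[n]\subseteq[N]$, where $N=2^h$ and $h=\lceil\log_2 n\rceil$. Write each link as
$\ell=uv$ with $u<v$, and let $B(\ell)$ be the smallest block containing both ends. Thus
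$u\in B(\ell)^-$ and $v\in B(\ell)^+$.

A \emph{family} is a set of links, each with coordinates $x\in\mathbb Z$ and $y\in[N]$. Coordinates
always refer to the family under discussion. A \emph{section} of a family $\cF$ is a set
\[
\cF[\alpha,\beta]=\{\ell\in\cF: x(\ell)\le\alpha,\ y(\ell)\le\beta\}.
\]
Each block $B$ has six families.
\begin{itemize}
\item Two \emph{outer} families. The first consists of the links with one end $w\in B^-$ and the
other outside $B$, with $(x,y)=(-w,1)$. The second consists of the links with one end $w\in B^+$ and
the other outside $B$, with $(x,y)=(w,1)$.
\item Two \emph{inner} families. Both consist of the links with $B(\ell)=B$. The coordinates are
$(u,1)$ in the first and $(-v,1)$ in the second.
\item Two \emph{central} families. Both again consist of the links with $B(\ell)=B$. The coordinates
are $(u,v)$ in the first and $(-u,N+1-v)$ in the second.
\end{itemize}
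A link belongs to at most $2h$ outer families, two inner families, and two central families. Sections
of outer and inner families always have $\beta=1$.

\begin{lemma}\label{lem:sections}
For every interval $S$, the set $\delta(S)$ is a disjoint union of at most two outer sections, $2h$
inner sections, and two central sections, all from different families.
\end{lemma}
\begin{proof}
Let $S=[a,b]$ and let $B$ be the smallest block containing $S$. A vertex $w\in B^-$ is in $S$ iff
$w\ge a$, and a vertex $w\in B^+$ is in $S$ iff $w\le b$. Links with no end in $B$ do not cover $S$.

A link with exactly one end in $B$ covers $S$ iff that end is in $S$. This gives two outer sections.

A link with $u\in B^-$ and $v\in B^+$ covers $S$ iff either $u\le a-1$ and $v\le b$, or $u\ge a$ and
$v\ge b+1$. This gives two central sections.

A link with both ends in one half of $B$ covers $S$ iff $u<g\le v$, where $g=a$ for $B^-$ and
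$g=b+1$ for $B^+$. This forces $g\in B(\ell)$, which leaves at most $h$ choices of $B(\ell)$ in each
half. For each choice, the condition reads $u\le g-1$ if $g\in B(\ell)^-$, and $v\ge g$ if
$g\in B(\ell)^+$. Either way it defines one inner section.
\end{proof}

\subsection{Algorithm}

The algorithm keeps two kinds of state from one request to the next.

A \emph{slot} is a triple $(\cF,j,\nu)$ of a family, a class, and a number $\nu\in[N]$, where $\nu=1$
unless $\cF$ is central. Each slot has a counter, initially zero. Its \emph{speed} is $1$ if $\cF$ is
inner, and $h$ otherwise.

For each central family $\cF$ and class $i$ there is a \emph{pool}, initially empty. A pool holds
\emph{deposits}. A deposit $(\alpha,\gamma)$ has a non-negative size, and it \emph{contains} the
links of $\cF$ with $x\le\alpha$ and $y<\gamma$. The \emph{load} of a class-$i$ link of $\cF$ in this
pool is the total size of the pool's deposits that contain it.

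As long as the current request is unserved, the algorithm runs \emph{steps}. At the start of a step,
it does the following for each section $Q=\cF[\alpha,\beta]$ of Lemma~\ref{lem:sections} that has an
available link. Let $j$ be the least class of an available link of $Q$.
\begin{enumerate}
\item Let $y_0$ be the least $y$-coordinate of an available class-$j$ link of $Q$, and let $\nu$ be
the pivot of $[y_0,\beta]$. The slot $(\cF,j,\nu)$ is \emph{active} in this step. Its
\emph{candidate} is an available class-$j$ link of $\cF$ with $y\le\nu$ and least $x$. The candidate
lies in $Q$, since the link attaining $y_0$ has $y\le\nu$ and $x\le\alpha$.
\item If $\cF$ is central, then for each $i=j+1,\dots,j+2h$ add a deposit $(\alpha,\gamma)$ of size
zero to the pool $(\cF,i)$, where
\[
\gamma=\min\{y(\ell):\ell\in\cF\text{ is available, has class less than }i,\text{ and }
x(\ell)\le\alpha\}.
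\]
We have $\gamma\le\beta$, so all links contained in the deposit lie in $Q$.
\end{enumerate}
Time then runs. Active counters grow at their speeds, and the new deposits grow at rate $1$. The step
ends at the first moment, possibly immediately, at which one of the following events is due. Exactly
one due event is executed.
\begin{description}
\item[Slot event.] The counter of an active slot $(\cF,j,\nu)$ equals $2^j$. Buy its candidate and
reset the counter to zero.
\item[Pool event.] An available class-$i$ link $w$ has load $2^i$ in a pool $(\cF,i)$. Let $\cD$ be
the set of deposits of this pool that contain $w$. Among the available class-$i$ links contained in
at least one member of $\cD$, let $w_x$ have least $x$ and let $w_y$ have least $y$. Buy $w$, $w_x$,
and $w_y$, and remove $\cD$ from the pool.
\end{description}
An unserved request always has an available covering link, so a step can always be run. Every step
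buys a new link. Hence there are at most $m$ steps in total, all requests are served, and the running
time is polynomial. Note that the load of an available link never exceeds its cost.

\subsection{Analysis via a Charging Argument}

Let $\tau$ be the total duration of all steps. The counters together grow at rate at most
$4h+2h=6h$, and they pay for the slot events. The deposits together grow at rate at most $4h$, and a
pool event costs at most three times the size it removes. Therefore
\begin{equation}\label{eq:cost}
c(F)\le18h\,\tau.
\end{equation}
It remains to show that $\tau=O(c(F^*))$.

Consider a step. By~\eqref{eq:deficit}, some section $Q=\cF[\alpha,\beta]$ has more links of
$F^*\setminus F$ than of $F\setminus F^*$. Let $j$ be its least available class. The \emph{level} of
an available link $z\in Q$ is the least class of an available link $w\in Q$ with $y(w)\le y(z)$. It
lies between $j$ and the class of $z$, and it equals $j$ unless $\cF$ is central. There is some $i$
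with
\begin{equation}\label{eq:level}
|\{z\in(F^*\setminus F)\cap Q\text{ of level }i\}|>|\{w\in(F\setminus F^*)\cap Q\text{ of class }i\}|.
\end{equation}
Fix one such $Q$ and $i$ for each step. If $i=j$, charge the step to the active slot of $Q$. If
$j<i\le j+2h$, charge it to the pool $(\cF,i)$. Otherwise leave it uncharged.

\begin{lemma}\label{lem:slots}
The steps charged to slots last at most $17\,c(F^*)$ in total.
\end{lemma}

\begin{lemma}\label{lem:pools}
The steps charged to pools last at most $28\,c(F^*)$ in total.
\end{lemma}

We first deduce the theorem from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
In an uncharged step, $F^*$ has a link of class greater than $j+2h$, so $m2^j\le2^{j+2h}\le c(F^*)$.
The step lasts at most $2^j$, because a slot of class $j$ is active. There are at most $m$ steps, so
the uncharged ones last at most $c(F^*)$ in total. Thus $\tau\le46\,c(F^*)$, and~\eqref{eq:cost}
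finishes the proof.
\end{proof}

\subsubsection{Bound for the Slots}

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
Fix a slot $\sigma=(\cF,j,\nu)$ with speed $s_\sigma$. Let $n_\sigma$ be the number of links
$z\in F^*\cap\cF$ that have class at least $j$ and $y(z)\in\spn(\nu)$. Let $o_\sigma$ be the number
of links of $F^*$ that $\sigma$ ever buys.

Consider a step charged to $\sigma$. A link of level $j$ has
$y\in[y_0,\beta]\subseteq\spn(\nu)$, so the left side of~\eqref{eq:level} is at most $n_\sigma$.
Every link $w$ that $\sigma$ bought earlier lies in $Q$. Indeed, $y(w)\le\nu\le\beta$, and
$x(w)\le\alpha$ because the present candidate was available when $w$ was chosen.
By~\eqref{eq:level}, the slot has so far bought fewer than $n_\sigma$ links outside $F^*$.

Divide the history of the counter into rounds at its resets. A round containing a step charged to
$\sigma$ either ends with the purchase of a link of $F^*$, or is among the first $n_\sigma$ rounds
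that do not. The slot is active for at most $2^j/s_\sigma$ time in a round. So the time charged to
$\sigma$ is at most $2^j(n_\sigma+o_\sigma)/s_\sigma$.

The terms with $o_\sigma$ sum to at most $c(F^*)$. For the other terms, fix $z\in F^*$ and a class
$j$ not exceeding that of $z$. By Proposition~\ref{prop:span}, the sum of $1/s_\sigma$ over the
class-$j$ slots that count $z$ is at most
\[
\frac{2h}{h}+2+\frac{2(h+1)}{h}\le8,
\]
where the three terms come from outer, inner, and central families. Multiplying by $2^j$ and summing
over $j$ gives at most $16\,c(z)$.
\end{proof}

\subsubsection{Bound for the Pools}

Fix a pool $(\cF,i)$. Its deposits never shrink in both coordinates at once.

\begin{claim}\label{clm:monotone}
If the deposit $(\alpha',\gamma')$ is made after $(\alpha,\gamma)$, then $\alpha'>\alpha$ or
$\gamma'\ge\gamma$.
\end{claim}
\begin{proof}
The link attaining $\gamma'$ was also available at the earlier time. If $\alpha'\le\alpha$, it took
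part in the minimum defining $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pools}]
Let $Z$ be the set of links of $F^*\cap\cF$ of class at least $i$. We show that the time charged to
the pool is at most $7\cdot2^i|Z|$. Summing over $i$ gives at most $14\,c(F^*\cap\cF)$, and the lemma
follows because each link is in two central families.

\paragraph{Witnesses.} At any time, the \emph{witness} of $z\in Z$ is the available class-$i$ link of
$\cF$ with $y\le y(z)$ and least $x$, if there is one. Ties are broken by a fixed order. The witness
changes only when it is bought, and its $x$-coordinate never decreases. Suppose a step makes a
deposit $(\alpha,\gamma)$ in the pool and $z$ has level $i$ in that step. By the definition of level,
\begin{equation}\label{eq:witness}
z\text{ has a witness }v,\qquad x(v)\le\alpha,\qquad y(v)\le y(z)<\gamma.
\end{equation}
In particular, the deposit contains the witness.

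\paragraph{Guards.} All links of $Z$ start \emph{open}, and some will be \emph{closed} permanently.
A closed link $z$ receives a set of class-$i$ links of $F\setminus F^*$, its \emph{guards}. Different
links receive disjoint sets. We maintain the following property.
\begin{quote}
(G) If $z$ is closed and has level $i$ in a step that makes a deposit in the pool, then that deposit
contains a guard of $z$.
\end{quote}
Consider a step charged to the pool. Its deposit contains only links of $Q$, so (G)
and~\eqref{eq:level} show that some link $z\in Z$ of level $i$ is open. \emph{Assign} the deposit to
$z$. Its size is the duration of the step, so it suffices to bound the total size of all assigned
deposits.

A deposit assigned to $z$ is \emph{live} until it is removed from the pool, the witness of $z$ is
bought, or $z$ is closed. All live deposits of $z$ contain its current witness. Their total size is
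therefore at most $2^i$.

\paragraph{Closing a link.} Let $P$ be the set of links bought at the end of some step. Say that $P$
\emph{disturbs} $z$ if $z$ has a live deposit and either $P$ contains the witness of $z$, or the step
removes a live deposit of $z$ from the pool. If $P$ disturbs some link, then $P$ consists of at most
three class-$i$ links of $\cF$. (Central families that share a link have the same links.) If in
addition $P\cap F^*=\emptyset$, we close one disturbed link $z$ and make $P$ its set of guards.

We verify (G) for $z$. Let $v$ be its witness just before $P$ is bought. Consider a later step in
which $z$ has level $i$ and the deposit $(\alpha',\gamma')$ is made. Witnesses only move to larger
$x$, so~\eqref{eq:witness} gives $x(v)\le\alpha'$ and $y(v)<\gamma'$. If $v\in P$, we are done.

Otherwise $P=\{w,w_x,w_y\}$ comes from a pool event in this pool, and $v$ is contained in a member of
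$\cD$. Hence $x(w_x)\le x(v)\le\alpha'$ and $y(w_y)\le y(v)<\gamma'$. Suppose that the new deposit
contains neither $w_x$ nor $w_y$. Then $y(w_x)\ge\gamma'$ and $x(w_y)>\alpha'$. Take
$(\alpha_1,\gamma_1)\in\cD$ containing $w_x$ and $(\alpha_2,\gamma_2)\in\cD$ containing $w_y$. Both
contain $w$, and both precede the new deposit. By Claim~\ref{clm:monotone},
\begin{align*}
\gamma_1>y(w_x)\ge\gamma' &\quad\text{implies}\quad \alpha'>\alpha_1\ge x(w),\\
\alpha_2\ge x(w_y)>\alpha' &\quad\text{implies}\quad \gamma'\ge\gamma_2>y(w).
\end{align*}
So the new deposit contains $w$, which proves (G).

\paragraph{Counting.} Deposits stop being live only at a purchase $P$ that disturbs some link. Those
that are removed, or whose witness is bought, each contain a link of $P$. Their total size is at most
$3\cdot2^i$. Closing a link ends the life of at most $2^i$ more.

At most $|Z|$ disturbing purchases meet $F^*$, and they account for at most $3\cdot2^i|Z|$. Every
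other disturbing purchase closes a link and accounts for at most $4\cdot2^i$. Each link that is still
open at the end holds live deposits of size at most $2^i$. The total is at most $7\cdot2^i|Z|$.
\end{proof}

\section{Two Orders for All Near-Minimum Cuts}\label{sec:orders}

This section proves Theorem~\ref{thm:orders}. We may assume that $k$ is the edge connectivity of $G$.
Call a cut \emph{small} if it has fewer than $6k/5$ edges. Two cuts \emph{cross} if each side of one
meets each side of the other. A \emph{component} is a connected component of the crossing relation on
small cuts. We use two known theorems.

\begin{theorem}[Bencz\'ur and Goemans~\cite{Ben95,BG08}; see also~\cite{KKO22,KKO23}]
\label{thm:polygon}
For each component with at least two cuts, there are a convex polygon, a diagonal for each cut of the
component, and a placement of $V$ in the cells formed by these diagonals, with the following
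properties. The sides of each cut are the sets of vertices on the two sides of its diagonal. Every
edge of the polygon borders a cell that contains a vertex of $G$. The components and their polygons
can be computed in polynomial time.
\end{theorem}

Two sets \emph{overlap} if they intersect and neither contains the other.

\begin{theorem}[Fulkerson and Gross~\cite{FG65}]\label{thm:fg}
The members of a set family are all intervals in some linear order if and only if this holds for each
connected component of its overlap relation. Such an order can be found in polynomial time.
\end{theorem}

\subsection{Representing Vertices by Intervals}

Fix a component with its polygon. Two diagonals that meet in the interior divide the polygon into
four regions, each containing a polygon edge. So their cuts cross.

Shrink the polygon slightly to a convex region $P$ whose interior still contains all placed vertices
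and all interior meeting points of diagonals. The diagonals become chords of $P$ with pairwise
distinct endpoints. These endpoints divide the boundary of $P$ into a cyclically ordered set $X$ of
pieces. Each side of a cut corresponds to a \emph{cap} of $P$, and the pieces bordering that cap form
its \emph{arc}.

The next lemma is a form of the cycle-length bound of~\cite[Lemma 22]{BG08}. We prove the version
that we need.

\begin{lemma}\label{lem:five}
For each vertex $u$, the set $X$ is not covered by five or fewer arcs whose caps avoid $u$.
\end{lemma}
\begin{proof}
Take a minimal cover by $t$ such arcs. As open subsets of the boundary, they cover the chord
endpoints too. Indeed, one of the two pieces next to an endpoint lies on the same side of that chord
as $u$. That piece is covered by the arc of a different chord, which continues past the endpoint.

Each cap is seen from $u$ under an angle less than $\pi$, so $t\ge3$. By minimality, the arcs can be
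indexed cyclically so that consecutive arcs intersect and each boundary point lies in one arc or in
two consecutive arcs. The endpoints of consecutive arcs alternate, so their cuts cross.

Let $S_1,\dots,S_t$ be the vertex sets in the caps. If a vertex $w$ lies in one of these caps, so
does the point where the ray from $u$ through $w$ leaves $P$. Hence each vertex lies in no $S_i$, in
one, or in two consecutive ones. Put $D_i=S_i\cap S_{i+1}$ and $W=V\setminus\bigcup_iS_i$. These
$t+1$ sets are disjoint and nonempty. We claim that
\[
\sum_i|\delta_G(S_i)|\ge|\delta_G(W)|+\sum_i|\delta_G(D_i)|.
\]
An edge that leaves one of the $t+1$ sets has ends separated by some $S_i$. An edge that joins two of
them has ends separated by at least two of the $S_i$. This proves the inequality. It gives
$6tk/5>(t+1)k$, that is, $t>5$.
\end{proof}

Choose a piece $o\in X$ and order $X$ linearly, starting from $o$. Represent each cut of the
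component by the side $S$ whose arc $J_S$ avoids $o$. Then $J_S$ is an interval of $X$. For a vertex
$u$, let
\[
K_u=\bigcap_{S\ni u}J_S,
\]
where the empty intersection is $X$. At most two of these intervals already determine the
intersection. So $X\setminus K_u$ is covered by at most two arcs whose caps avoid $u$. By
Lemma~\ref{lem:five}, $K_u$ is not covered by three or fewer intervals $J_S$ with $u\notin S$. In
particular $K_u$ is nonempty, and
\begin{equation}\label{eq:contain}
u\in S\iff K_u\subseteq J_S.
\end{equation}

\subsection{Choosing Two Points in Each Interval}

Say that an interval $J$ is \emph{short for} $K$ if $K\not\subseteq J$.

\begin{lemma}\label{lem:points}
Let $\cJ$ and $\cK$ be families of nonempty intervals of a finite ordered set. Suppose that each
$K\in\cK$ is an intersection of members of $\cJ$, and is not covered by three or fewer members of
$\cJ$ that are short for it. Then one can choose $p_1(K),p_2(K)\in K$ for all $K\in\cK$ so that, for
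every $J\in\cJ$, some $i\in\{1,2\}$ satisfies
\[
p_i(K)\in J\implies K\subseteq J\qquad\text{for all }K\in\cK.
\]
\end{lemma}
\begin{proof}
Call a point of $K$ \emph{deep in $K$} if every $J\in\cJ$ that contains it and is short for $K$ is a
subset of $K$. A short interval that meets $K$ and is not a subset of it meets $K$ in a prefix or a
suffix. So the points that are not deep form a prefix and a suffix of $K$, and they are covered by at
most two short intervals. Hence deep points exist. Let $a_1(K)$ and $a_2(K)$ be the first and the
last. No member of $\cJ$ that is short for $K$ contains both, since otherwise three short intervals
would cover $K$.

Define $p_i$ recursively. If no member of $\cK$ properly contained in $K$ contains $a_i(K)$, set
$p_i(K)=a_i(K)$. Otherwise take an inclusion-maximal such member $K'$ and set $p_i(K)=p_i(K')$.

Suppose that $J\in\cJ$ contains $p_i(K)$ and is short for $K$. We claim that there is $M_i\in\cK$
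with $a_i(M_i)\in J$ that is minimal among the members of $\cK$ properly containing $J$. Let
$K=K^0\supsetneq\dots\supsetneq K^s$ be the chain followed by the recursion, and let $K^t$ be its
last member for which $J$ is short. If $t=s$, then $a_i(K^t)=p_i(K)\in J$. If $t<s$, then
$a_i(K^t)\in K^{t+1}\subseteq J$. As $a_i(K^t)$ is deep, $J\subsetneq K^t$ in both cases. Now suppose
that some $K'\in\cK$ has $J\subsetneq K'\subsetneq K^t$. Then $K'$ contains $a_i(K^t)$, so $t<s$, and
$K^{t+1}\subseteq J\subsetneq K'$ contradicts the maximality of $K^{t+1}$. So $M_i=K^t$ proves the
claim.

If the lemma fails for $J$, the claim gives both $M_1$ and $M_2$. They are distinct, since $J$ is
short for $M_1$ and so cannot contain both $a_1(M_1)$ and $a_2(M_1)$. By minimality, neither contains
the other. Since $M_2$ is an intersection of members of $\cJ$, some $J'\in\cJ$ contains $M_2$ but not
$M_1$. Then $J'$ is short for $M_1$ and contains the deep point $a_1(M_1)\in J\subseteq M_2$.
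Therefore $M_2\subseteq J'\subseteq M_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
For a component with at least two cuts, apply Lemma~\ref{lem:points} to the intervals $J_S$ and
$K_u$. Give each cut a color $i$ that the lemma provides for $J_S$. By~\eqref{eq:contain}, a cut of
color $i$ satisfies $S=\{u:p_i(K_u)\in J_S\}$. So it is an interval when $V$ is sorted by $p_i(K_u)$.
A cut that forms a component alone gets color $1$, and is trivially an interval in some order.

Fix a root vertex, and now represent each small cut by its side avoiding the root. Rotating the
orders above to start at the root shows that, within one component, these sides are intervals in a
common order for each color. Two such sides overlap exactly when their cuts cross. Hence every
overlap component of one color class lies within a single component. Theorem~\ref{thm:fg} gives one
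order for each color. All the steps take polynomial time.
\end{proof}

\section{An $\Omega(q\log(n/q))$ Lower Bound for Larger Cuts}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by running $q$ copies of the standard binary-search adversary. Let
$G$ be a cycle, so $k=2$. Its vertices are a root and $q$ groups of $2^s-1$ consecutive vertices. A
unit-cost link joins the root to every other vertex.

The adversary keeps an interval in each group, initially the whole group. While some interval is
nonempty, it requests their union with demand one. This cut has at most $2q=qk$ edges. It then
examines the newly bought links one at a time. If a link ends in a current interval of length
$2^j-1$, that interval is replaced by its first or its last $2^{j-1}-1$ vertices, whichever avoids
the end of the link.

Every request forces a purchase, and each purchase lowers the sum of the $q$ exponents by at most
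one. So the algorithm buys at least $qs$ links. The requested sets are decreasing, so one link into
the last of them serves all requests. The ratio is at least $qs=\Omega(q\log(n/q))$.

\section{Algorithms for Larger Cuts and for Online SNDP}\label{sec:large}

Root $T$ and order $V$ by a depth-first search. Consider a cut with at most $q$ edges of $T$. Its
side avoiding the root is the symmetric difference of at most $q$ subtrees, and hence a union of at
most $q$ intervals. So in proving Theorem~\ref{thm:large} we may assume that each requested set has
this form.

A pair request with $r\le R$ is replaced by all the cut requests of Proposition~\ref{prop:menger}, in
a fixed order. These have at most $R$ edges of $T$ and demand at most $R$, and they do not depend on
the algorithm's random choices. This proves the last sentence of the theorem. We may assume that
$m\ge2$ and $F^*\ne\emptyset$.

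\subsection{Unit Costs}

We combine multiplicative weights, as in~\cite{AAABN09}, with a sparsity argument of the kind used
for fault-tolerant spanners~\cite{BP19}.

\begin{proof}[Proof of Theorem~\ref{thm:large}(a)]
List the $2m$ ends of the links in the order of their vertices, breaking ties arbitrarily. A
\emph{breakpoint} of $S$ is a gap between two consecutive ends of which exactly one lies in $S$.
There are at most $2q$ breakpoints. Each link has a weight, initially $1/m$, and each end carries the
weight of its link. An end is \emph{near} if the ends strictly between it and some breakpoint have
total weight less than $4$.

While the request $(S,d)$ is unserved, let $A$ be the set of available links covering $S$, and do the
following.
\begin{enumerate}
\item If $A$ has weight at most $24q$, double the weights in $A$ and buy each link whose weight is
now at least $1$.
\item Otherwise, buy a link of $A$ that has no near end.
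\end{enumerate}
All weights stay below $2$. So the near ends on one side of one breakpoint weigh less than $6$, all
near ends weigh less than $24q$, and the link required by rule~2 exists.

Each use of rule~1 doubles the weight of a link of $F^*$, and each link is doubled at most
$\lceil\log_2m\rceil$ times. The final total weight is therefore $\omega=O(q|F^*|\log n)$, and rule~1
buys at most $\omega$ links.

To bound rule~2, divide the list into consecutive segments of final weight less than $4$, all but the
last of weight at least $2$. There are $M\le\omega+1$ segments. Let $H$ be the multigraph on the
segments whose edges are the links bought by rule~2. Consider such a link $\ell$, bought for the set
$S$. Let $B_\ell$ be the set of at most $2q$ segments with a breakpoint of $S$ inside. Let $F_\ell$
be the set of at most $\Delta-1$ earlier edges of $H$ that cover $S$. Weights only grow, so neither
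end of $\ell$ lies in a segment of $B_\ell$.

Independently keep each segment with probability $p=1/(2q+1)$ and each edge with probability
$1/\Delta$. Call $\ell$ \emph{good} if it and its two segments are kept, while nothing in
$B_\ell\cup F_\ell$ is kept. This has probability at least $p^2/(e^2\Delta)$.

The good edges form a forest on the kept segments. To see this, suppose that they contain a cycle,
and let $\ell$ be its latest edge, bought for $S$. Each segment on the cycle lies entirely inside or
entirely outside $S$. So a second edge of the cycle covers $S$. That edge is in $F_\ell$ and is kept,
a contradiction. Taking expectations gives $|E(H)|\,p^2/(e^2\Delta)\le pM$, and so
$|E(H)|=O(q^2\Delta|F^*|\log n)$.
\end{proof}

\subsection{Arbitrary Costs}

Here we round a fractional solution. Hathcock et al.~\cite{HSUZ26} round online for three-sided
rectangles with loss $O(\log\log n)$. We need the same loss for all axis-parallel rectangles. The
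proof follows the offline scheme of oversampling and repairing~\cite{AES10,Var10,CGKS12}.

\begin{lemma}\label{lem:net}
Consider $m$ points in $[m]^2$ whose costs are powers of two. Their masses $\mu_p$ start at zero and
increase over time, independently of the algorithm. An online algorithm can buy points of expected
cost $O(\log\log m)\sum_pc(p)\mu_p$ so that, with probability at least $1-1/m$, every axis-parallel
rectangle contains a bought point whenever its mass is at least $1$.
\end{lemma}
\begin{proof}
By adding points of mass zero, assume that $m\ge16$. Let $h=\lceil\log_2m\rceil$ and
$\kappa=\lceil5\ln m\rceil$, and write $C=\sum_pc(p)\mu_p$ for the final fractional cost.

As its mass grows, each point receives \emph{tokens} by a Poisson process of rate $8\kappa$ per unit
of mass. A token has the position, cost, and class of its point. When a rectangle first has mass at
least $1$, it holds at least $4\kappa$ tokens, except with probability $e^{-\kappa}\le m^{-5}$. There
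are at most $m^4$ rectangles. So it suffices to keep a bought point in every rectangle that holds
$4\kappa$ tokens.

A \emph{corner} is a product $I\times I'$ in which each factor is a suffix of the left half of some
block, or a prefix of the right half of some block. Every rectangle is a union of at most four
corners. Group the corners by the two halves involved. Each point lies in $h^2$ groups, and after
reflection the corners of one group are quadrants. We buy points by two rules.
\begin{enumerate}
\item Each new token is \emph{lucky} with probability $\min\{1,2\ln(\kappa h)/\kappa\}$,
independently. We buy the points of lucky tokens, at expected cost $O(\log\log m)\,C$.
\item Suppose a corner holds at least $\kappa$ tokens and no bought point. Let $i$ be largest such
that it holds at least $\kappa$ tokens of class at least $i$. Call the earliest $\kappa$ of these its
\emph{sample}. By the choice of $i$, the sample has a token of class exactly $i$. We buy its point.
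\end{enumerate}
A sample is used at most once, and only if it has no lucky token. Condition on the positions and the
arrival order of all tokens. A given sample has no lucky token with probability at most
$(\kappa h)^{-2}$.

We claim that a group with $n_i$ tokens of class at least $i$ has at most $2\kappa n_i$ possible
samples for this $i$. Consider only these tokens, and break ties in their coordinates arbitrarily. A
sample has exactly $\kappa$ tokens and is defined by upper bounds on $x$, on $y$, and on arrival
time. It is therefore determined by its latest token $p$ and its rightmost token $w$. If
$y(p)\le y(w)$, then $p$ is among the $\kappa$ earliest tokens with $x\le x(w)$ and $y\le y(w)$.
Otherwise $w$ is among the $\kappa$ leftmost tokens that have $y\le y(p)$ and arrive no later than
$p$. So there are at most $2\kappa n_i$ pairs $(p,w)$, as claimed.

Sum over groups and classes. The conditional expected cost of rule~2 is at most
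$(\kappa h)^{-2}\cdot2\kappa\cdot h^2\cdot2=4/\kappa$ times the total cost of all tokens. That total
has expectation $8\kappa C$, so rule~2 costs at most $32C$ in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(b)]
We maintain $f\in[0,1]^L$ by the standard fractional covering rule~\cite{BN09}. Links of cost zero
start at $1$ and all others at $0$. On request $(S,d)$, while $f(\delta(S))<d$, raise each
$f_\ell<1$ with $\ell\in\delta(S)$ at rate $(f_\ell+1/m)/c(\ell)$. Suppose that exactly $d-d'$ links
of $\delta(S)$ have value $1$, so that $d'\ge1$. Then the cost grows at rate at most $d'+1\le2d'$,
and at least $d'$ links of $F^*$ are being raised. A link $\ell$ is raised for at most
$c(\ell)\ln(m+1)$ time. Hence $c(f)\le2\ln(m+1)\,c(F^*)$.

View a link $uv$ with $u<v$ as the point $(u,v)$. Replace coordinates by ranks, breaking ties
arbitrarily, so that no two points share a coordinate. The set $S$ consists of at most $q$ intervals
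and its complement of at most $q+1$. So $\delta(S)$ is the set of points in at most $q(q+1)$ disjoint
rectangles.

Put $\Gamma=q(q+1)+2\Delta$ and $\mu=\Gamma f$. Buy every link with $\mu_\ell\ge1$, and run the
algorithm of Lemma~\ref{lem:net} on the links of positive cost. The expected cost is
$O(\Gamma\log\log n)\,c(f)$.

Suppose that the guarantee of the lemma holds and that fewer than $d$ links of $\delta(S)$ have
$\mu_\ell\ge1$. The other links of $\delta(S)$ then have $f$-value at least $1$ in total, and so mass
at least $\Gamma$. Cut each rectangle into vertical slabs in which these links have mass in $[1,2)$,
leaving a remainder of mass less than $1$. This yields at least $(\Gamma-q(q+1))/2=\Delta\ge d$
disjoint slabs. Each contains a bought link, so the request is served.

If the guarantee fails and a request is unserved, buy cheapest available covering links until it is
served. By~\eqref{eq:deficit}, each of them costs at most $c(F^*)$. There are at most $m$ such
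purchases, and they occur with probability at most $1/m$. They add at most $c(F^*)$ to the expected
cost.
\end{proof}

\subsection{Online SNDP}

In online SNDP we are given a simple graph $H$ with non-negative edge costs, and must buy edges so
that each request $(s,t,r)$ has $r$ edge-disjoint paths of bought edges. We may assume that $H$ is
connected. We use the low-stretch backbone of~\cite{GKR12}.

\begin{proof}[Proof of Theorem~\ref{thm:sndp}]
For a spanning tree $T$, let $T(uv)$ denote its path from $u$ to $v$. Abraham and
Neiman~\cite{AN19} show that $H$ has a random spanning tree with
$\mathbb E[c(T(e))]=O(\log n\log\log n)\,c(e)$ for every edge $e$. (Edges of cost zero are contracted
first.) Sample $T$, and run Theorem~\ref{thm:large}(b) with initial graph $T$ and links
$E(H)\setminus T$, where link $e$ costs $c(e)+c(T(e))$. When that algorithm buys $e$, buy $e$ and
$T(e)$. For each request $(s,t,r)$ with $r\ge1$, also buy $T(st)$.

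Let $F$ be the current set of links. A tree edge that lies on no $T(e)$ with $e\in F$ is a bridge of
$T\cup F$. A simple $s$--$t$ path uses such an edge only if it lies on $T(st)$. So the $r$
edge-disjoint paths in $T\cup F$ may be taken to use bought edges only.

Let $H^*$ be an optimal solution. Then $H^*\setminus T$ is feasible for the augmentation instance,
and all paths $T(st)$ that we buy lie in $\bigcup_{e\in H^*}T(e)$. Both the optimum of the
augmentation instance and the cost of these paths are thus $O(\log n\log\log n)\,c(H^*)$ in
expectation. Multiplying by the ratio $O(R^2\log n\log\log n)$ proves the theorem.
\end{proof}

\end{document}
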